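\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\DP}{\mathfrak D_P(\hat P)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\TT}{\mathcal T}

\begin{document}

\title[Topology of restricted deformation spaces]{The Topology of Restricted Deformation Spaces of Hyperbolic Coxeter 3-Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be an ideal hyperbolic polyhedron, other than a tetrahedron, with all dihedral angles $\pi/3$. Choi, Hodgson and Lee proved that the real projective structures on its reflection orbifold with fundamental polyhedron $P$ form a $6$-manifold near the hyperbolic structure. We show that the whole space of these structures is an open subset of $\R^6$ whose homology vanishes in degrees three and higher. It need not be a cell: every finite simplicial complex in $\R^3$ is a retract of such a space. So the vanishing range is optimal, the number of components is unbounded, and the component of the hyperbolic structure need not be simply connected.
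\end{abstract}

\maketitle

\section{Introduction}

A \emph{real projective structure} on a $3$-orbifold is an atlas modelled on the sphere $\mathbb S^3$ of rays in $\R^4$, with transition maps in $SL_\pm(4,\R)$. Through the Klein model, every hyperbolic structure is an example. A complete hyperbolic structure of finite volume is rigid, but the underlying projective structure can often be deformed.

Let $P\subset\mathbb S^3$ be a convex polyhedron with $f$ faces and $e$ edges. Give each edge an integer order at least $2$, and let $e_2$ count the edges of order $2$. Turning the faces into mirrors and deleting the vertices with infinite local group produces a \emph{Coxeter orbifold} $\hat P$. Its \emph{restricted deformation space} $\DP$ consists of the projective structures whose fundamental polyhedron is $P$. Thus the mirrors stay fixed and only the reflections in them vary. If $P$ is hyperbolic, with angle $\pi/n$ at each edge of order $n$, then $\DP$ has a distinguished \emph{hyperbolic point}.

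Choi \cite{Choi} proved that $\DP$ is smooth when $\hat P$ is orderable and of normal type. Orderability requires a triangular face, so it excludes the ideal polyhedra with all dihedral angles $\pi/3$, apart from the tetrahedron. For these polyhedra the main theorem of Choi, Hodgson and Lee \cite{CHL} says that a neighbourhood of the hyperbolic point in $\DP$ is a smooth $6$-manifold. Their proof uses infinitesimal rigidity of the hyperbolic structure and gives no information away from that point.

Later work has concentrated on the full deformation space, where $P$ may move. Choi and Lee \cite{CL} showed that it is a cell near the hyperbolic point for compact weakly orderable orbifolds, and Choi and Park \cite{CP} proved smoothness for a class of orderable ones. Globally, it is a finite union of cells for truncation polyhedra by Marquis \cite{Marquis}, and it is empty or a cell for cubes with connected Coxeter diagram by Seo \cite{Seo}. The restricted space of the regular ideal tetrahedron is also a cell \cite{Choi}. It is therefore natural to ask whether the spaces in the theorem of \cite{CHL} are $6$-cells.

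We first show that they are smooth everywhere. No hyperbolic structure is needed.

\begin{theorem}\label{thm:smooth}
Let $P$ be a convex polyhedron that is not a cone over a polygon, and suppose that $\hat P$ has at most three edges of order $2$. Then $\DP$ is empty or a real analytic manifold of dimension $3f-e-e_2$.
\end{theorem}

The statement fails with four edges of order $2$ (Remark \ref{rem:four}). The next theorem applies in particular to all the ideal polyhedra above. A polyhedron is \emph{simple} if its vertices are trivalent.

\begin{theorem}\label{thm:open}
Let $P$ be a simple convex polyhedron other than a tetrahedron, and suppose that all edges of $\hat P$ have order at least $3$.
\begin{enumerate}
\item[(a)] A point of $\DP$ is determined by the three reflections at any one vertex, and $\DP$ is diffeomorphic to an open semialgebraic subset of $\R^6$.
\item[(b)] $H_i(\DP;G)=0$ for every $i\ge3$ and every abelian group $G$.
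\end{enumerate}
\end{theorem}

Our main result answers the question negatively and shows that (b) is optimal.

\begin{theorem}\label{thm:main}
Let $K\subset\R^3$ be a finite simplicial complex and let $o\in K$. There are an ideal hyperbolic polyhedron $P$, with all dihedral angles $\pi/3$, and a topological embedding $K\to\DP$ that sends $o$ to the hyperbolic point and whose image is a retract of $\DP$.
\end{theorem}

Taking for $K$ a finite set, a wedge of circles and $2$-spheres, or a knot exterior gives the following.

\begin{corollary}
As $P$ ranges over the ideal polyhedra with all dihedral angles $\pi/3$, the $i$th Betti number of $\DP$ is unbounded for $i=0,1,2$ and zero for $i\ge3$. The component of the hyperbolic point can have arbitrarily large first and second Betti numbers, and its fundamental group can retract onto any given knot group.
\end{corollary}

We do not know whether every finite $2$-complex occurs as a retract.

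The ideas of the proofs are as follows. Cauchy's count of sign changes, familiar from the rigidity of convex polyhedra (see \cite{Gluck}), applies to the derivative of Vinberg's equations at any solution. It leaves room for three extra conditions. This gives Theorem \ref{thm:smooth} and, by a Helly-type argument, Theorem \ref{thm:open}(b). For Theorem \ref{thm:main} we place a long closed necklace of small pieces, called beads, between two large faces. Along the necklace Vinberg's equations approximate a Riccati equation
\[
y'=l(s)+q_s\bigl(y,n(s)\bigr).
\]
Here $l$ and $n$ are trigonometric polynomials of degree at most one, which record the reflections in the two large faces, and $q_s$ is a quadratic form determined by the beads near $s$. We show that $q_s$ can be prescribed freely up to scale and a small error. We then choose it so that periodic solutions exist when $n$ lies in a copy of $K$, while solutions blow up when $n$ lies on the boundary of a neighbourhood of that copy.

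Section \ref{sec:prelim} recalls Vinberg's equations and Cauchy's lemma. Section \ref{sec:global} proves Theorems \ref{thm:smooth} and \ref{thm:open}. Section \ref{sec:geometry} constructs the polyhedra we need, and Section \ref{sec:beads} studies Vinberg's equations on a single bead. Section \ref{sec:necklace} chooses the Riccati equation and proves Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

In \S\ref{sub:vinberg} we describe $\DP$ by equations. In \S\ref{sub:cauchy} we collect the facts about convexity that we use.

\subsection{Vinberg's equations}\label{sub:vinberg}

Write $P=\{\alpha_1\le0,\dots,\alpha_f\le0\}$, with one linear functional $\alpha_j$ on $\R^4$ for each face $F_j$. We write $i\sim j$ if $F_i$ and $F_j$ share an edge, and denote its order by $n_{ij}$. A reflection in $F_j$ has the form $\mathrm{Id}-\alpha_j\otimes b_j$ with $\alpha_j(b_j)=2$. Put $a_{ij}=\alpha_i(b_j)$. Let $X$ be the set of $b=(b_1,\dots,b_f)$ such that $a_{jj}=2$ for all $j$ and, whenever $i\sim j$,
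\begin{equation}\label{eq:vinberg}
\begin{cases}
a_{ij}a_{ji}=4\cos^2(\pi/n_{ij})\ \text{ and }\ a_{ij}<0 &\text{if } n_{ij}\ge3,\\
a_{ij}=a_{ji}=0&\text{if } n_{ij}=2.
\end{cases}
\end{equation}
By Vinberg's theorem (\cite{Vinberg}, \cite[Theorem 1.5]{Benoist}), these conditions say exactly that the reflections define a projective structure on $\hat P$ with fundamental polyhedron $P$. If $P$ is not a cone over a polygon, then $\DP$ is homeomorphic to $X$; see \cite[\S3]{CHL}. We identify the two spaces. The inequalities in \eqref{eq:vinberg} are Vinberg's sign conditions. They select an open and closed subset of the solution set of the equations.

\subsection{Convex polyhedra and Cauchy's lemma}\label{sub:cauchy}

Sign changes in a cyclic sequence are counted after deleting zeros.

\begin{lemma}\label{lem:face}
Let $F_j$ be a face of a convex polyhedron.
\begin{enumerate}
\item[(a)] If $\sum_{i\sim j}m_i\alpha_i\in\R\alpha_j$ and some $m_i\ne0$, then the $m_i$ change sign at least four times around $F_j$. In particular, $\alpha_j$ and the functionals of any three adjacent faces are linearly independent.
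\item[(b)] If $\alpha_j(b)>0$ and $\alpha_i(b)<0$ for all $i\sim j$, then $\alpha_k(b)<0$ for all $k\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to positive factors, the restrictions to $\ker\alpha_j$ of the $\alpha_i$ with $i\sim j$ are the vertices of the convex polygon dual to $F_j$. With at most two sign changes, a line strictly separates the vertices with $m_i>0$ from those with $m_i<0$. This gives $x\in\ker\alpha_j$ with $\sum m_i\alpha_i(x)>0$, and (a) follows.

For (b), let $k\ne j$ be non-adjacent to $j$. Since $\alpha_k\le0$ on $F_j$, we have $\alpha_k=c\alpha_j+\sum_{i\sim j}c_i\alpha_i$ with $c_i\ge0$. The inequality $\alpha_k\le0$ is not redundant, so $c<0$. Now evaluate at $b$.
\end{proof}

Consider a simple plane graph with a sign on each edge. The \emph{defect} of a vertex is $4$ minus the number of sign changes around it.

\begin{lemma}[Cauchy]\label{lem:cauchy}
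If the graph is connected and has an edge, its total defect is at least $8$.
\end{lemma}

\begin{proof}
This is clear for two vertices. With $v\ge3$ vertices, each region has a boundary walk of some length $k\ge3$, along which there are at most $2\lfloor k/2\rfloor\le2k-4$ sign changes. By Euler's formula these bounds add up to $4v-8$.
\end{proof}

\section{The global structure of the restricted deformation space}\label{sec:global}

In \S\ref{sub:linear} we study the linearized equations with arbitrary positive coefficients. Smoothness and coordinates follow in \S\ref{sub:smooth}, and the vanishing of homology in \S\ref{sub:homology}.

\subsection{The linearized equations}\label{sub:linear}

Choose numbers $w_{ij}>0$ for all ordered pairs $i\sim j$. On the $3f$-dimensional space $\prod_j\ker\alpha_j$ define, for each edge,
\[
L_{ij}(\xi)=w_{ij}\alpha_i(\xi_j)+w_{ji}\alpha_j(\xi_i).
\]

\begin{proposition}\label{prop:linear}
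Let $P$ be any convex polyhedron.
\begin{enumerate}
\item[(a)] Let $S$ be a set of at most three edges. The functionals $L_{ij}$ for $ij\notin S$, together with $\alpha_i(\xi_j)$ and $\alpha_j(\xi_i)$ for $ij\in S$, are linearly independent.
\item[(b)] Suppose that $P$ is simple and that $F_1,F_2,F_3$ meet at a vertex. If $\xi_1=\xi_2=\xi_3=0$ and all $L_{ij}(\xi)$ vanish, then $\xi=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose there is a non-trivial relation, and let $m_{ij}$ be the coefficient of $\alpha_i(\xi_j)$ in it. Then $\sum_im_{ij}\alpha_i\in\R\alpha_j$ for every $j$. For $ij\notin S$, the numbers $m_{ij}$ and $m_{ji}$ have the same sign or are both zero.

Form a plane graph on the faces $j$ for which some $m_{ij}\ne0$. Join $i$ to $j$ if $m_{ij}m_{ji}\ne0$. If the two signs agree, give the edge that sign. If they differ, subdivide the edge and give each half the sign belonging to its end. By Lemma \ref{lem:face}(a), each face in the graph has at least four sign changes among its coefficients. So no vertex is isolated, because $|S|\le3$. An edge of $S$ either creates a vertex of defect $2$, or causes one non-zero coefficient to be omitted, which costs at most two sign changes, or has no effect. Hence each component has total defect at most $6$, contrary to Lemma \ref{lem:cauchy}.

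(b) Since $3f-e=6$, the $e-3$ functionals $L_{ij}$ other than $L_{12},L_{23},L_{31}$ form a square system in $\xi_4,\dots,\xi_f$. Suppose they satisfy a non-trivial relation. Sign the edges of the dual graph by its non-zero coefficients, and take a component with an edge. Vertices other than $1,2,3$ have defect at most $0$.

If the component contains all of $1,2,3$, add the edges $12,23,31$, giving the edge from $i$ to $i+1$ the sign opposite to that of an old edge at $i$. Each of the three defects is then at most $2$. If the component contains two of them, join them and in the same way make one defect at most $2$. In these cases, and in the remaining ones, the total defect is at most $6$. This again contradicts Lemma \ref{lem:cauchy}.
\end{proof}

\subsection{Smoothness and coordinates}\label{sub:smooth}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Work in the affine space $\mathcal A=\{b:a_{jj}=2\text{ for all }j\}$. At a point of $X$, the derivative of $a_{ij}a_{ji}$ is $-L_{ij}$ with $w_{ij}=-a_{ji}$. Apply Proposition \ref{prop:linear}(a), with $S$ the set of edges of order $2$. The $e+e_2$ equations have independent derivatives, and the implicit function theorem applies.
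\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}(a)]
For $b,b'\in X$ and $i\sim j$ we have
\[
a'_{ji}\,\alpha_i(b'_j-b_j)+a_{ij}\,\alpha_j(b'_i-b_i)=a'_{ij}a'_{ji}-a_{ij}a_{ji}=0.
\]
So Proposition \ref{prop:linear}(b) applies to $b'-b$, as well as to tangent vectors of $X$. Hence $b\mapsto(b_1,b_2,b_3)$ is an injective immersion. Complete $\alpha_1,\alpha_2,\alpha_3$ to a basis by a functional $\alpha_0$. On $X$, the vectors $b_1,b_2,b_3$ are smooth functions of
\[
\bigl(a_{12},a_{23},a_{31},\alpha_0(b_1),\alpha_0(b_2),\alpha_0(b_3)\bigr)\in\R^6.
\]
This linear map is therefore an injective immersion of the semialgebraic $6$-manifold $X$ into $\R^6$.
\end{proof}

\begin{remark}\label{rem:four}
Cut the regular ideal cube in half by the plane of symmetry between two opposite faces. The half cube has $e_2=4$ and $3f-e-e_2=2$. Its restricted deformation space is the fixed set of the symmetry in that of the whole cube. The tangent space of the latter at the hyperbolic point is $so(1,3)$, by \cite{CHL} or \S\ref{sub:models} below, and the fixed subspace is $so(1,2)$. So the dimension there is $3$.
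\end{remark}

\subsection{Vanishing of homology}\label{sub:homology}

The induction in the next proof is the standard one behind topological Helly theorems; compare \cite{Debrunner}.

\begin{proof}[Proof of Theorem \ref{thm:open}(b)]
For each edge $r=ij$ with $i<j$, put $u_r=-a_{ij}$, $v_r=-a_{ji}$ and $c_r=4\cos^2(\pi/n_{ij})$. The open sets
\[
X_\rho=\{b\in X:1/\rho<u_r<\rho\text{ for all }r\},\qquad\rho>1,
\]
exhaust $X$, so it suffices to treat one of them. Choose smooth functions $\phi_r:\R\to\R$ that equal $c_r/u$ on $[1/\rho,\rho]$ and whose derivatives lie in a compact subset of $(-\infty,0)$. Define $\Psi:\mathcal A\to\R^e$ by $\Psi_r=v_r-\phi_r(u_r)$. Let $Y=\Psi^{-1}(0)$ and $U_r=\{b\in Y:1/\rho<u_r<\rho\}$. Then $X_\rho=\bigcap_rU_r$.

Let $S$ be a set of at most three edges. By Proposition \ref{prop:linear}(a), the derivative of
\[
\bigl(\Psi,(u_r)_{r\in S}\bigr):\mathcal A\to\R^e\times\R^S
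\]
stays in a compact set of surjective linear maps, so it has a bounded smooth right inverse. Straight segments can therefore be lifted from any initial point. Lifting the rays from the origin shows that the map is a trivial bundle over $\R^e\times\R^S$. Its fibre is contractible because $\mathcal A$ is.

In particular $Y$ is a contractible $6$-manifold, so its open subsets have no homology in degrees $\ge6$. For $1\le|S|\le3$, the set $U_S=\bigcup_{r\in S}U_r$ is a trivial bundle with contractible fibre over a star-shaped union of slabs in $\R^S$, so it is contractible. Thus for \emph{every} non-empty set $S$ of edges,
\begin{equation}\label{eq:unions}
H_i(U_S;G)=0\quad\text{for } i\ge|S|+2.
\end{equation}

We claim that $H_i\bigl(U_S\cup\bigcap_{r\in S'}U_r;G\bigr)=0$ for $i\ge|S|+3$, whenever $S'$ is non-empty and disjoint from $S$. For $|S'|=1$ this is \eqref{eq:unions}. If $S'=S''\sqcup\{r_0\}$, the set in question is the intersection of $U_S\cup\bigcap_{S''}U_r$ and $U_{S\cup\{r_0\}}$, whose union is $U_{S\cup\{r_0\}}\cup\bigcap_{S''}U_r$. The claim follows by induction on $|S'|$ from the Mayer--Vietoris sequence. Now take $S$ empty and $S'$ the set of all edges.
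\end{proof}

\section{Constructing ideal polyhedra}\label{sec:geometry}

In \S\ref{sub:models} we introduce polyhedra with edges tangent to the sphere at infinity. In \S\ref{sub:glue} we open up such an edge and glue along it, and in \S\ref{sub:chain} we estimate the effect of inserting a long chain of faces. Filling a gap with a chain of circles after a small deformation is an idea from circle packing, due to Brooks \cite{Brooks}. In \S\ref{sub:tube} we give an explicit family of examples.

\subsection{Lorentzian polyhedra}\label{sub:models}

Let $\ip xy=-x_1y_1+x_2y_2+x_3y_3+x_4y_4$. From now on a face is denoted by its normal vector $F$, scaled so that $\ip FF=2$. Its functional is $\ip F\cdot$, and its hyperbolic reflection vector is $b_F=F$. Put $D(F,G)=-\ip FG$. For adjacent faces we call this number the \emph{weight} of the edge $FG$.

A \emph{Lorentzian polyhedron} is a simple convex polyhedron in $\mathbb S^3$ given by such normals, with positive weights. By Lemma \ref{lem:face}(b), $D(F,G)>0$ for all distinct faces. If all weights are $1$, the vertex on the faces $F,G,H$ is the null vector $F+G+H$, and distinct vertices have negative inner product. Up to the antipodal map, the polyhedron is then an ideal hyperbolic polyhedron with dihedral angles $\pi/3$.

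A \emph{variation} is a family of vectors $\xi_F\in F^\perp$. It changes $D(F,G)$ at the rate
\[
\dot D(F,G)=-\ip F{\xi_G}-\ip G{\xi_F}.
\]
By Proposition \ref{prop:linear}(a), these rates can be prescribed arbitrarily on the edges. As $3f-e=6$, they determine $\xi$ up to a \emph{trivial} variation $\xi_F=ZF$ with $Z\in so(1,3)$. Hence the weights are local analytic coordinates on Lorentzian polyhedra modulo isometry.

\begin{definition}
A \emph{model} is a Lorentzian polyhedron with weights $1$ and $2$ whose edges of weight $2$ are pairwise disjoint. These are its \emph{tangent edges}. The \emph{end faces} of an edge $AC$ are the other two faces $E,E'$ through its endpoints.
\end{definition}

A tangent edge $AC$ touches the sphere at infinity at the null vector $A+C$.

\subsection{Gluing}\label{sub:glue}

Let $A,C$ be normals with $D=D(A,C)>2$. Put
\[
W=A+C,\qquad h^2=\frac2{D-2},\qquad R^2=h^2+2,
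\]
with $h,R>0$. Let $\mathbf e(s)$ run at unit speed around the unit circle of the Euclidean plane $\{A,C\}^\perp$. The normals $E$ with $D(A,E)=D(C,E)=1$ are
\[
E(s)=\tfrac12h^2W+R\,\mathbf e(s).
\]
With $T(s)=\mathbf e'(s)$ we have
\begin{align}
E(s_0+s)&=\tfrac12h^2(1-\cos s)W+(\cos s)E(s_0)+(R\sin s)T(s_0),\label{eq:Es}\\
D\bigl(E(s_0),E(s_0+s)\bigr)&=R^2(1-\cos s)-2.\label{eq:angle}
\end{align}

\begin{lemma}\label{lem:glue}
Let $0=s_0<\dots<s_M=2\pi$ with $s_k-s_{k-1}<\pi$. For each $k$, let $P_k$ be a Lorentzian polyhedron having an edge $AC$ with end faces $E(s_{k-1})$ and $E(s_k)$. Then $P=\bigcap_kP_k$ is a Lorentzian polyhedron. Its vertices are the vertices of the $P_k$ not on $AC$, each lying on the same three faces as before. In particular, its adjacent pairs of faces are those of the $P_k$ other than $A,C$.
\end{lemma}

\begin{proof}
Use the affine chart $W+z(A-C)+v$ with $v\in\{A,C\}^\perp$. There $A$ and $C$ bound a horizontal slab, their common edge is at infinity, and $E(s)$ bounds the vertical half-space $\ip{\mathbf e(s)}v\le2/R$. Let $\Delta_k\supset P_k$ be the tetrahedron bounded by $A,C,E(s_{k-1}),E(s_k)$, and let $\Sigma_k$ be the open sector $s_{k-1}<\arg v<s_k$. The intersection $\Pi$ of the $\Delta_k$ is a prism, and $\Pi\cap\Sigma_k=\Delta_k\cap\Sigma_k$.

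The boundary of $\Sigma_k$ meets $\Delta_k$ in two rectangles. For $E=E(s_{k-1})$ or $E(s_k)$, the corners of the corresponding rectangle are the rays through
\[
DA+2C,\qquad(2D+1)A+3C+(D+2)E,
\]
and the two vectors obtained by exchanging $A$ and $C$. Let $G$ be a face of $P_k$ other than the four faces of $\Delta_k$. Since $G$ has negative inner product with $A$, $C$ and $E$, it is negative on both rectangles. It is also negative at both endpoints of the edge $AC$. So the non-empty convex set $\{x\in\Delta_k:\ip Gx\ge0\}$ contains one of the other two vertices of $\Delta_k$, which lie in $\Sigma_k$, and it is contained in $\Sigma_k$. Therefore $P$ agrees with $P_k$ in $\Sigma_k$, and with $\Pi$ near the boundaries of the sectors.
\end{proof}

Given two tangent edges $AC$ and $A_1C_1$ of a model, the first with end faces $E,E'$, we define the \emph{response}
\[
\omega=\frac{\partial D(E,E')}{\partial D(A_1,C_1)},
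\]
all other weights being held fixed.

\begin{lemma}\label{lem:fill}
Let $AC$ be a tangent edge of a model $B$. For large $N$ there is a model $B_N$ in which this edge is replaced by a chain of faces $E_0,\dots,E_N$. Here $E_0,E_N$ are the old end faces, and each $E_k$ meets $A$, $C$ and its neighbours in the chain with weight $1$. As $N\to\infty$, the old faces converge to those of $B$, and so do the responses between the remaining tangent edges.
\end{lemma}

\begin{proof}
For small $\theta$, deform $B$ by setting $D=2+2(1-\cos\theta)/(1+2\cos\theta)$. For $\theta>0$ this means $R^2(1-\cos\theta)=3$, so the tetrahedron $A,C,E(s),E(s+\theta)$ has weight $1$ on all edges but $AC$. By \eqref{eq:angle}, the end faces of the deformed $B$ are separated by the angle
\[
\theta_0=2\arcsin\Bigl(\sqrt{(D'+2)/3}\,\sin(\theta/2)\Bigr),\qquad D'=D(E_0,E_N).
\]
This expression is analytic in $\theta$ and in the other weights. By the implicit function theorem, the equation $\theta=(2\pi-\theta_0)/N$ has a solution $\theta\sim2\pi/N$ that is analytic in $1/N$ and in those weights, and vanishes when $1/N=0$. Glue $N$ tetrahedra to the deformed $B$ by Lemma \ref{lem:glue}. The convergence statements hold because $\theta$ tends to $0$ together with its derivatives in the other weights.
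\end{proof}

We call $B_N$ a \emph{filling} of the edge. In it $E_k=E(k\theta)$, and \eqref{eq:Es} gives
\begin{gather}
E_k=c_kW+O(N),\qquad c_k=\tfrac12h^2(1-\cos k\theta),\qquad h\asymp N,\label{eq:ck}\\
E_{k-1}+E_{k+1}-(2\cos\theta)E_k=(1+2\cos\theta)W.\label{eq:rec}
\end{gather}
For \eqref{eq:ck}, note that $T=T(0)$ is a unit vector orthogonal to $A,C,E_0$. It converges because the span of these vectors remains non-degenerate at $D=2$.

\subsection{Long chains}\label{sub:chain}

The variations in the next lemma will arise as second order terms of solutions of Vinberg's equations.

\begin{lemma}\label{lem:chain}
There are numbers $\kappa_N\to\infty$ with the following property. Fix $Z\in so(1,3)$, and take a variation of $B_N$ with $\dot D(F,G)=\ip F{ZG}^2$ on every edge. Then
\[
\dot D(A,C)=\kappa_N\bigl(\ip A{ZW}^2-\ip T{ZW}^2+o(1)\bigr).
\]
\end{lemma}

\begin{proof}
Write $\dot D=\dot D(A,C)$, and take indices modulo $N+1$. For a configuration near $B_N$ put
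\[
p_k=D(E_k,A)+D(E_k,C),\qquad r_k=D(E_{k-1},E_k),\qquad h_k=p_k/\sqrt{2D-4}.
\]
Let $\theta_k$ be the angle between the projections of $E_{k-1}$ and $E_k$ to $\{A,C\}^\perp$. At $B_N$ we have $h_k=h$, $\theta_1=\dots=\theta_N=\theta$ and $\theta_0\asymp\theta$. The components of the $E_k$ along $A-C$ vanish there, so to first order
\[
r_k=h_{k-1}h_k-\sqrt{(h_{k-1}^2+2)(h_k^2+2)}\,\cos\theta_k.
\]
Differentiating and using $\sum_k\dot\theta_k=0$ gives
\[
\sum_{k=0}^N\frac{\dot r_k}{\sin\theta_k}=\sum_{k=0}^Nh(\dot h_{k-1}+\dot h_k)\tan\frac{\theta_k}2,
\qquad\text{where}\quad\frac{\dot h_k}h=\frac{\dot p_k}2-\frac{h^2\dot D}4.
\]
The old faces bound a polyhedron close to $B$, on whose edges other than $AC$ the rates are $O(1)$. Hence $\dot p_0,\dot p_N=O(1)$ and $\dot r_0=O(|\dot D|+1)$. Multiply the identity by $\sin\theta$, and put $\mu=h^2(1-\cos\theta)=1+2\cos\theta$. We obtain
\begin{equation}\label{eq:stress}
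\tfrac12h^2\bigl(N\mu+O(1)\bigr)\dot D=\mu\sum_{k=1}^N\dot p_k-\sum_{k=1}^N\dot r_k+O(1).
\end{equation}

By \eqref{eq:ck} and $\ip C{ZW}=-\ip A{ZW}$, we have $\dot p_k=2c_k^2\ip A{ZW}^2+O(N^3)$. By \eqref{eq:Es},
\begin{align*}
\ip{E_{k-1}}{ZE_k}={}&\tfrac12h^2R\bigl(\sin k\theta-\sin(k-1)\theta-\sin\theta\bigr)\ip W{ZT}\\
&+\tfrac12h^2\bigl(\cos k\theta-\cos(k-1)\theta\bigr)\ip W{ZE_0}+(R\sin\theta)\ip{E_0}{ZT}\\
={}&\sqrt6\,c_k\ip T{ZW}+O(N),
\end{align*}
since $R\theta=\sqrt6+O(\theta^2)$. Thus $\dot r_k=6c_k^2\ip T{ZW}^2+O(N^3)$. As $\mu\to3$ and $\sum c_k^2\asymp N^5$, the lemma follows from \eqref{eq:stress} with $\kappa_N=4\sum c_k^2/(Nh^2)\asymp N^2$.
\end{proof}

\subsection{Twisted tubes}\label{sub:tube}

Let $AC$ be a tangent edge with end faces $E,E'$. Let $T$ be the unit vector orthogonal to $A,C,E$ with $\ip{E'}T>0$. The basis $A,C,E,T$ has the same Gram matrix in every model. We move it to a fixed basis by an isometry and call this \emph{standard position}. The Euclidean plane $W^\perp/\R W$, where $W=A+C$, has the orthonormal basis $T,A/\sqrt2$.

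Let $A_1C_1$ be a second tangent edge and $W_1=A_1+C_1$. Its \emph{direction} is the unit vector $\mathbf u\in W^\perp/\R W$ obtained by adding to $A_1/\sqrt2$ the multiple of $W_1$ that makes it orthogonal to $W$. When $W$ is the point at infinity of the upper half-space, this is the common normal of the circles $A_1,C_1$ at their point of contact.

\begin{proposition}\label{prop:tube}
Among models with exactly two tangent edges and $\omega>0$, the directions $\pm\mathbf u$ are dense in the unit circle. The same holds with $\omega<0$.
\end{proposition}

\begin{proof}
We may allow further tangent edges, since Lemma \ref{lem:fill} removes them one at a time with arbitrarily small changes in $\mathbf u$ and $\omega$.

\emph{The models.} Let $w=(1+\sqrt{17})/2$, and define $\phi\in(\pi/4,\pi/2)$ and $\tau>0$ by
\[
3\sin\phi=w,\qquad3\cos\phi=w-1,\qquad\cosh\tau=w+1.
\]
Put $\mathbf a(t)=(\cosh t,\sinh t,0,0)$ and $\mathbf c(t)=(0,0,\cos t,\sin t)$. For $m\ge1$, $0\le k\le m$ and $i\in\mathbb Z/4$, let
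\begin{gather*}
F_{k,i}=\mathbf a(k\tau)+\sqrt3\,\mathbf c(k\phi+i\pi/2),\\
F_-=\mathbf a(0)-\sqrt3\,\mathbf a'(0),\qquad F_+=\mathbf a(m\tau)+\sqrt3\,\mathbf a'(m\tau).
\end{gather*}
These normals span $\R^4$, are negative on $\mathbf a(0)$, and have pairwise negative inner products, because $\cosh\tau>3$. The pairs
\[
F_-F_{0,i},\qquad F_+F_{m,i},\qquad F_{k,i}F_{k,i+1},\qquad F_{k,i+1}F_{k+1,i}
\]
have $D=1$, and the pairs $F_{k,i}F_{k+1,i}$ have $D=2$. Each of these pairs $F,G$ gives an edge of the polyhedron $B^m$ defined by the normals. Indeed, by an argument of Vinberg, some point lies on $F$ and $G$ and satisfies all other inequalities strictly: take $F+G$ if $D=2$, and add a suitable positive combination of $F,G$ to $\mathbf a(0)$ if $D=1$. These pairs already triangulate the sphere, so there are no other edges. Thus $B^m$ is a model.

For $m\ge2$ take
\[
A=F_{0,0},\quad C=F_{1,0},\quad E=F_{0,1},\quad E'=F_{1,-1},\quad A_1=F_{m-1,0},\quad C_1=F_{m,0}.
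\]

\emph{The directions.} The edge $A_1C_1$ is the image of $AC$ under a screw motion. In a suitable coordinate on the sphere at infinity, $W$ is the point $1$ and the motion is $z\mapsto\zeta z$, with $|\zeta|=e^{(m-1)\tau}$ and $\arg\zeta=(m-1)\phi$. Send $W$ to infinity by $z\mapsto1/(z-1)$. The derivative of $1/(\zeta z-1)$ at $z=1$ is $-\zeta/(\zeta-1)^2$. So $\mathbf u$ has argument $\mathrm{const}-m\phi+o(1)$. The number $2\cos\phi$ has minimal polynomial $9x^2+6x-16$ and is not an algebraic integer, so $\phi/\pi$ is irrational. Hence the directions are dense for even $m$, and also for odd $m$. It remains to show that $\omega$ has sign $(-1)^{m-1}$.

\emph{The response.} Consider variations that vanish on $F_\pm$ and have the form
\[
\xi_{k,i}=(-1)^{k+i}\Bigl(v_k\bigl(\mathbf a(k\tau)+\tfrac1{\sqrt3}\mathbf c(k\phi+i\pi/2)\bigr)-u_k\mathbf a'(k\tau)\Bigr).
\]
The rates on $F_{k,i}F_{k,i+1}$ vanish. Those on the edges of $F_\pm$ vanish if $v_0=\sqrt3u_0$ and $v_m=-\sqrt3u_m$. Put $t_1=(\cosh\tau-\cos\phi)/\sinh\tau$ and $t_2=(\cosh\tau-\sin\phi)/\sinh\tau$, so that $t_1>t_2>0$. The remaining rates are
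\begin{align*}
\dot D(F_{k,i},F_{k+1,i})&=(-1)^{k+i}\sinh\tau\,\bigl(u_k+u_{k+1}-t_1(v_{k+1}-v_k)\bigr),\\
\dot D(F_{k,i+1},F_{k+1,i})&=(-1)^{k+i}\sinh\tau\,\bigl(u_{k+1}-u_k-t_2(v_k+v_{k+1})\bigr).
\end{align*}
Start with $u_0=1$, $v_0=\sqrt3$ and make both rates vanish for $k\le m-2$. Then $(t_1-t_2)v_{k+1}=(t_1+t_2)v_k+2u_k$, so $u_k$ and $v_k$ are positive and increasing up to $k=m-1$. For $k=m-1$ make the second rate vanish, with $v_m=-\sqrt3u_m$. This gives $u_m>0>v_m$. So the only non-zero rates on edges are those on $F_{m-1,i}F_{m,i}$, which equal $(-1)^{m-1+i}$ times one positive number. Direct computation also gives
\begin{align*}
\dot D(E,E')&=(\cosh\tau+\cos\phi)(v_1-v_0)-(u_0+u_1)\sinh\tau\\
&=2(v_1-v_0)\cos\phi>0.
\end{align*}

Finally, take a variation with rate $1$ on $A_1C_1$ and rate $0$ on all other edges. The rotation $F_{k,i}\mapsto F_{k,i+1}$ acts on variations. Write ours as $\xi'+\xi''$, with $\xi'$ in the $(-1)$-eigenspace and $\xi''$ in its invariant complement. The edge rates of $\xi'$ are $(-1)^i/4$ on $F_{m-1,i}F_{m,i}$ and zero elsewhere. By the last paragraph, the contribution of $\xi'$ to $\omega$ has sign $(-1)^{m-1}$.

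The restriction of $\xi''$ to $F_-$ and the $F_{0,i},F_{1,i}$ has zero edge rates. If $G$ is the top face of $B^1$, then $\sum_i(-1)^i\ip G{\xi''_{1,i}}=0$. The only linear relation among $G$ and the $F_{1,i}$ is $\sum_i(-1)^iF_{1,i}=0$. So the restriction extends to a variation of $B^1$ with zero edge rates. It is therefore trivial and contributes nothing to $\omega$.
\end{proof}

\section{Vinberg's equations on a bead}\label{sec:beads}

In \S\ref{sub:transfer} we reduce the equations on a bead to a map of one variable. In \S\ref{sub:span} we show that its quadratic part can be prescribed. In \S\ref{sub:barrier} we construct a bead that forces the variable to be small.

\subsection{The transfer map}\label{sub:transfer}

A \emph{bead} is a model $B$ with exactly one tangent edge $AC$, with end faces $E,E'$, in standard position. Its \emph{length} is $\lambda=\ip{E'}T>0$. Let $T'$ be the unit vector orthogonal to $A,C,E'$ with $\ip E{T'}<0$. Then
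\begin{equation}\label{eq:ends}
E'=E+\lambda T+\tfrac14\lambda^2W,\qquad T'=T+\tfrac12\lambda W,\qquad\ip WE=-2.
\end{equation}
Changing the weight of $AC$ to $D$ gives an analytic family $B(D)$, in which we keep $A,E,T$ fixed. For $D>2$ and any $s$, an isometry takes the basis $A,C,E,T$ of $B(D)$ to the basis $A,C,E(s),T(s)$ of \S\ref{sub:glue}. It takes $E',T'$ to $E(s'),T(s')$, where by \eqref{eq:angle}
\begin{equation}\label{eq:step}
s'-s=\lambda/R+O(R^{-3}).
\end{equation}
We then say that the bead is \emph{placed at $s$}.

A \emph{solution} on $B(D)$ is a family $b_F=F+d_F$, with $d_F\in F^\perp$, that satisfies \eqref{eq:vinberg} with order $3$ on every edge except $AC$. Let $|d|$ be the largest Euclidean norm of the $d_F$, always measured before the bead is moved. Put
\[
y=\ip{d_E}T,\qquad y^+=\ip{d_{E'}}{T'}.
\]
By the equations on $AE$ and $CE$, the data $d_A,d_C,y$ determine $d_E$. Likewise $d_A,d_C,y^+$ determine $d_{E'}$.

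Let $\TT$ be the span of $1,\cos s,\sin s$, with the supremum norm. For $D>2$, pairs $(d_A,d_C)$ correspond bijectively to pairs $(l,n)\in\TT^2$ through
\[
-\ip{d_A}{E(s)}=l(s)+n(s),\qquad-\ip{d_C}{E(s)}=l(s)-n(s).
\]

\begin{lemma}\label{lem:transfer}
Let $B$ be a bead. For $D$ near $2$, the solutions with $|d|$ small are parametrized by $(d_A,d_C,y)$ near $0$, analytically in these variables and $D$. There is a quadratic form $Q$ such that, for $D>2$ and the bead placed at $s$, these solutions satisfy $|d|=O(|y|+\|l\|+\|n\|)$ and
\begin{equation}\label{eq:transfer}
\begin{split}
y^+={}&y+\lambda l(s)+Q\bigl(y,n(s)\bigr)\\
&+O\Bigl(\bigl(\|l\|+y^2+\|n\|^2\bigr)\bigl(R^{-1}+|y|+\|l\|+\|n\|\bigr)\Bigr).
\end{split}
\end{equation}
Moreover, $y^+$ increases strictly when $y$ increases or a positive constant is added to $l$. The neighbourhoods and constants depend only on $B$.
\end{lemma}

\begin{proof}
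There are $3f$ unknowns and $e-1=3f-7$ equations. A solution of the linearized equations with $d_A=d_C=0$ and $y=0$ has $d_E=0$, so it vanishes by Proposition \ref{prop:linear}(b). The inverse function theorem gives the parametrization.

As coordinates for $d_A$ use its inner products with $E,T,W$, and likewise for $d_C$. They remain coordinates at $D=2$. If $\varphi(s)=\ip{d_A}{E(s)}$, they are
\begin{equation}\label{eq:coords}
\varphi(s),\qquad\varphi'(s)/R,\qquad2\bigl(\varphi(s)+\varphi''(s)\bigr)/h^2.
\end{equation}
This gives the bound on $|d|$.

We find the linear part of $y^+$ from the solutions $d_F=ZF$, $Z\in so(1,3)$, of the linearized equations. For $D>2$, the infinitesimal rotation of $\{A,C\}^\perp$ has $l=n=0$ and $y^+=y\ne0$. For $x\perp A-C$, the element $Zv=\ip xv(A-C)-\ip{A-C}vx$ has $y=y^+=0$ and $l=0$, while $n(s)=(2+D)\ip x{E(s)}$ is an arbitrary element of $\TT$. So the linear part of $y^+-y$ depends on $l$ alone. At $D=2$, take $Z$ with $ZW=W$ and $ZT=Z(A-C)=0$. Then $d_A=d_C=W/2$, with coordinates $(-1,0,0)$, and by \eqref{eq:ends} we have $y=0$ and $y^+=\lambda$. Since $D-2=O(R^{-2})$, \eqref{eq:coords} shows that the linear part of $y^+-y$ is $\lambda l(s)+O(\|l\|/R)$. The monotonicity follows by continuity of the derivatives.

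Define $Q(y,n)$, for real numbers $y,n$, as the quadratic part of $y^+$ at $D=2$ with $d_A=-d_C=nW/2$. Taylor's formula and \eqref{eq:coords} now give \eqref{eq:transfer}.
\end{proof}

A \emph{string} is a finite sequence of beads, placed end to end. By composition, \eqref{eq:step} and Lemma \ref{lem:transfer} hold for strings. Here $\lambda$ and $Q$ are the sums over the beads, and $|d|$ is the maximum.

\subsection{Prescribing the quadratic part}\label{sub:span}

\begin{proposition}\label{prop:span}
The forms $Q/\lambda$ of strings are dense in a neighbourhood of $0$ in the space of quadratic forms in two variables.
\end{proposition}

\begin{proof}
Work at $D=2$. Identify $(y,n)$ with $x=\frac12yT+\frac14nA\in W^\perp/\R W$, and let $Zv=\ip xvW-\ip Wvx$. Then $ZA=-ZC=nW/2$ and $\ip{ZE}T=y$. So the solution that defines $Q$ is
\[
d_F=ZF+\xi_F+O(|x|^3),
\]
where $\xi$ is a variation, quadratic in $x$, with $\xi_A=\xi_C=0$, $\ip{\xi_E}T=0$ and $\ip{\xi_{E'}}{T'}=Q(x)$. The second order terms of $\ip F{b_G}\ip G{b_F}=1$ say that
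\[
\dot D(F,G)=\ip F{ZG}^2.
\]
This also holds on $AC$, where both sides vanish. It gives the inner products of $\xi_E,\xi_{E'}$ with $A$ and $C$. Therefore $\xi_E=O(|x|^2)$ and $\xi_{E'}=Q(x)T'+O(|x|^2)$, and by \eqref{eq:ends}
\begin{equation}\label{eq:QD}
\dot D(E,E')=\lambda Q(x)+O(|x|^2).
\end{equation}
The constants in these three estimates are uniform over beads of bounded length.

Now take a model with exactly two tangent edges, with response $\omega$ and direction $\mathbf u$. Filling $A_1C_1$ gives beads with forms $Q_N$ and lengths $\lambda_N$ that tend to a positive limit. Fix $x$, and restrict $\xi$ to the old faces. All edge rates other than that of $A_1C_1$ are bounded, so
\[
\dot D(E,E')=(\omega+o(1))\dot D(A_1,C_1)+O(1).
\]
Represent $x$ by a vector orthogonal to both $W$ and $W_1$, so that $ZW_1=-\ip W{W_1}x$. Let $\mathbf u^\perp$ be a unit vector orthogonal to $\mathbf u$. Lemma \ref{lem:chain}, applied to the edge $A_1C_1$, and \eqref{eq:QD} give
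\[
\frac{\lambda_NQ_N(x)}{\kappa_N}\longrightarrow\omega\ip W{W_1}^2\bigl(2\ip x{\mathbf u}^2-\ip x{\mathbf u^\perp}^2\bigr).
\]
By Proposition \ref{prop:tube}, the closure of the convex cone generated by the forms of beads contains $\pm(2\ip x{\mathbf u}^2-\ip x{\mathbf u^\perp}^2)$ for every unit vector $\mathbf u$. These forms span the space of quadratic forms. So the cone is dense, and being convex it is the whole space. Hence there are finitely many beads for which the convex hull of the forms $Q_i/\lambda_i$ is a neighbourhood of $0$. The ratios $\sum m_iQ_i/\sum m_i\lambda_i$, with positive integers $m_i$, are dense in that hull.
\end{proof}

\subsection{A barrier}\label{sub:barrier}

The solutions in the next lemma are not assumed to be small.

\begin{lemma}\label{lem:barrier}
For every $\eta>0$ there is a bead $B$ with the following property. Along any sequence of solutions on $B(D)$ with $D\to2$, $d_A,d_C\to0$ and $y,y^+$ bounded, we have $\limsup\max(|y|,|y^+|)\le\eta$.
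\end{lemma}

\begin{proof}
Taking $\lambda=2\sqrt2$ in \eqref{eq:ends} gives a tetrahedron $A,C,E,E'$ with tangent edges $AC$ and $EE'$. Let $B$ be its filling along $EE'$ by a long chain $G_0,\dots,G_N$. For a solution and $0<k<N$, the numbers $f_k=-\ip{G_k}{b_E}$ and $g_k=-\ip{G_k}{b_{E'}}$ are positive. Take the inner product of \eqref{eq:rec}, for this chain, with $b_{G_k}$. The two neighbours contribute negative terms, so
\[
(1+2\cos\theta)\Bigl(\frac1{f_k}+\frac1{g_k}\Bigr)>4\cos\theta.
\]
For large $N$ this gives $1/f_k+1/g_k>5/4$.

Pass to a subsequence along which $y$ and $y^+$ converge. In the limit $d_E=yT$ and $d_{E'}=y^+T'$. Since $G_k\perp E'-E$, \eqref{eq:ends} gives
\[
t_k:=\ip{G_k}T=-\ip{G_k}{T'}=-\tfrac14\lambda\ip{G_k}W.
\]
Thus the limits are $f_k=1-t_ky\ge0$ and $g_k=1+t_ky^+\ge0$. By \eqref{eq:ck} and $\ip{E+E'}W=-4$, we have $t_k=\lambda c_k+O(N)$. Take $j=\lfloor N/12\rfloor$ and $k=\lfloor N/2\rfloor$. For large $N$ we have $t_j\ge7/\eta$, and also $t_k\ge10t_j$, because $(1-\cos(\pi/6))/2<1/10$. From $f_k,g_k\ge0$ we get $f_j,g_j\ge9/10$. Then $1/f_j$ and $1/g_j$ are at least $5/4-10/9>1/8$. So $|y|,|y^+|\le7/t_j\le\eta$.
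\end{proof}

\section{Restricted deformation spaces of necklaces}\label{sec:necklace}

Identify $\R^3$ with $\TT$ so that $o=0$. Choose a bounded open set $U\supset K$ with a retraction $r:U\to K$. In \S\ref{sub:riccati} we choose a Riccati equation adapted to $K$ and $U$. In \S\ref{sub:proof} we realize it by a necklace.

\subsection{A Riccati equation}\label{sub:riccati}

For $j=1,\dots,4$ let $J_j=((j-1)\pi/2,j\pi/2)$ and $\sigma_j=(-1)^{j-1}$. Let $I=[\pi/6,\pi/3]\subset J_1$. A non-zero element of $\TT$ has at most two zeros on the circle, so its signs cannot alternate at four points. By compactness, there is $c_0>0$ such that for every $l\in\TT$,
\begin{equation}\label{eq:sign}
\sigma_jl\ge c_0\|l\|\quad\text{on an interval of length $c_0$ in some } J_j\setminus I.
\end{equation}
For piecewise continuous functions $\beta,\gamma$ on $I$, and $n\in\TT$, put
\[
\Gamma_s(n)=\int_s^{\pi/3}\gamma(t)n(t)\,dt,\qquad p_{\beta,\gamma}(n)=\int_I\beta(s)n(s)^2e^{\Gamma_s(n)}\,ds.
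\]

\begin{lemma}\label{lem:dense}
Let $\gamma$ be continuous and nowhere differentiable. The functions $p_{\beta,\gamma}$, with $\beta$ continuous, are uniformly dense in the space of continuous functions on $\overline U$ that vanish at $0$.
\end{lemma}

\begin{proof}
Let $\mu$ be a finite signed measure on $\overline U$ that annihilates them all. By the Hahn--Banach theorem, it suffices to show that $\mu$ is supported at $0$. The analytic function
\[
\Phi(s,\Gamma)=\int n(s)^2e^{\Gamma(n)}\,d\mu(n)
\]
on $\R\times\TT^*$ vanishes along the $C^1$ curve $(s,\Gamma_s)$, $s\in I$.

Let $V$ be the vector field on $\R\times\TT^*$ whose value at $(s,\Gamma)$ is the functional $n\mapsto n(s)$. If a smooth function $\psi$ vanishes along the curve, then $\partial_s\psi=\gamma(s)V\psi$ there. Near a point where $V\psi\ne0$ this would make $\gamma$ differentiable. So $V\psi$ and $\partial_s\psi$ both vanish along the curve. The fields $\partial_s$, $V$, $[\partial_s,V]$ and $[\partial_s,[\partial_s,V]]$ span every tangent space. Hence all derivatives of $\Phi$ vanish along the curve, and $\Phi\equiv0$. By uniqueness of Laplace transforms, $n(s)^2\mu=0$ for every $s$. So $\mu$ is supported at $0$.
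\end{proof}

\begin{proposition}\label{prop:riccati}
There are $\rho>0$ and a piecewise constant family of quadratic forms $q_s$, $0\le s\le2\pi$, such that each $\rho q_s$ is the form $Q/\lambda$ of a string, and the equation
\begin{equation}\label{eq:riccati}
y'=l(s)+q_s\bigl(y,n(s)\bigr)
\end{equation}
has the following properties.
\begin{enumerate}
\item[(R1)] $\sigma_jq_s(1,0)>0$ for $s\in J_j$.
\item[(R2)] If $n\in\partial U$ and $l\in\TT$, then for some $j$ there is no solution defined on all of $J_j$.
\item[(R3)] There is $c>0$ such that, for $n\in K$ and constant $l\in[-c,c]$, the solution with $y(0)=0$ exists on $[0,2\pi]$. When $l=\pm c$, it satisfies $\pm y(2\pi)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
First consider any piecewise continuous family such that
\begin{equation}\label{eq:class}
\begin{aligned}
&\sigma_jq_s(y,n(s))\ge\tfrac12y^2-1&&\text{on } J_j\setminus I,\text{ for all } n\in\overline U,\\
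&q_s(y,n)=a(s)y^2+\gamma(s)yn+\beta(s)n^2&&\text{on } I,\text{ with } a\ge0,\ |\gamma|\le1.
\end{aligned}
\end{equation}
Suppose that $n\in\overline U$ and that \eqref{eq:riccati} has a solution on each $J_j$. A function with $z'\ge z^2/2+\Lambda$, where $\Lambda>0$, exists for time at most $\pi\sqrt{2/\Lambda}$. So \eqref{eq:sign} bounds $\|l\|$ by an absolute constant. The solution on $J_1$ does not blow up in $(0,\pi/6)$ or in $(\pi/3,\pi/2)$. Hence $y(\pi/6)$ is bounded below and $y(\pi/3)$ is bounded above by absolute constants. Integrating over $I$ gives
\begin{equation}\label{eq:kick}
y(\pi/3)\ge e^{\Gamma_{\pi/6}(n)}y(\pi/6)+\int_Il(s)e^{\Gamma_s(n)}\,ds+p_{\beta,\gamma}(n),
\end{equation}
with equality if $a=0$. Therefore $p_{\beta,\gamma}(n)\le C_U$, where $C_U$ depends only on $U$.

Now fix a continuous, nowhere differentiable $\gamma$ with $|\gamma|\le1/2$. Let $q^0_s=\sigma_jy^2$ on $J_j\setminus I$, and $q^0_s=\gamma yn+\beta n^2$ on $I$. If $\beta=0$, then $y\equiv0$ is a solution for $l=0$, so (R3) holds for some small $c$ by continuity and comparison. By the equality in \eqref{eq:kick}, $\beta$ affects the solution outside $I$ only through $p_{\beta,\gamma}(n)$. So there is $\delta>0$ such that (R3) holds for $q^0$ whenever $|p_{\beta,\gamma}|<\delta$ on $K$. By Lemma \ref{lem:dense}, we can choose such a continuous $\beta$ with $p_{\beta,\gamma}>C_U+1$ on $\partial U$.

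Every family that is uniformly close enough to $q^0$ and has $q_s(1,0)>0$ on $I$ satisfies \eqref{eq:class} and (R1)--(R3). For small $\rho$, Proposition \ref{prop:span} lets us choose it piecewise constant, with each $\rho q_s$ coming from a string.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}\label{sub:proof}

Divide the arcs $J_j$ into finitely many intervals on which $q_s$ is constant. For each interval fix a string with $Q/\lambda=\rho q_s$. We shall choose a small $\epsilon>0$ depending on these strings, then a barrier bead from Lemma \ref{lem:barrier} depending on $\epsilon$, and finally a large integer $M$.

\smallskip
\emph{Step 1: the polyhedron.} Going around the circle, take $\lfloor M|I'|/\lambda\rfloor$ copies of the string of each interval $I'$, and insert one barrier at the end of each $J_j$. The total length is $2\pi M+O(1)$. By \eqref{eq:step} and the intermediate value theorem, there is $R=M+O(1)$ for which the beads, placed end to end, fill exactly the angle $2\pi$. The copies of each string occupy its interval up to an error $O(1/R)$. By Lemma \ref{lem:glue}, the beads intersect in a Lorentzian polyhedron $P$ with all weights $1$. So $P$ is an ideal polyhedron with dihedral angles $\pi/3$. It is simple and is not a tetrahedron.

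A point of $X=\DP$ is a collection of solutions on the beads with common $(l,n)$, such that $y^+$ for each bead equals $y$ for the next. Let $s_k$ be the successive positions of the strings and barriers, and $y_k$ the values of $y$ there. Put
\[
\bar y_k=\rho Ry_k,\qquad\bar n=\rho Rn,\qquad\bar l=\rho R^2l.
\]
Where these quantities are bounded and Lemma \ref{lem:transfer} applies, \eqref{eq:step} and \eqref{eq:transfer} give, on each string,
\begin{equation}\label{eq:euler}
\bar y_{k+1}-\bar y_k=(s_{k+1}-s_k)\Bigl(\bar l(s_k)+q\bigl(\bar y_k,\bar n(s_k)\bigr)+O(1/R)\Bigr),
\end{equation}
where $q$ is the value of $q_s$ on the interval of that string. This is an Euler scheme for \eqref{eq:riccati}.

\smallskip
\emph{Step 2: the choice of constants.} Define an open set and a closed set in $X$ by
\begin{align*}
\mathcal O&=\{\bar n\in U,\text{ and }|d|<\epsilon\text{ on every string}\},\\
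\mathcal O'&=\{\bar n\in\overline U,\text{ and }|d|\le\epsilon\text{ on every string}\}.
\end{align*}
No condition is imposed inside the barriers. On $\mathcal O'$ we have $\|n\|=O(1/R)$, and $|y_k|,\|l\|=O(\epsilon)$, since $l$ is controlled by its values at three well separated points. For small $\epsilon$, Lemma \ref{lem:transfer} applies to every string and gives
\begin{equation}\label{eq:dbound}
|d|\le C_1\bigl(\max_k|y_k|+\|l\|+\|n\|\bigr).
\end{equation}
On the strings of $J_j$ put $z_k=\sigma_jy_k$. By (R1) and \eqref{eq:transfer}, if $\epsilon$ is small and $M$ is large, then
\begin{align}
z_{k+1}-z_k&\ge\lambda\bigl(\sigma_jl(s_k)-\tfrac12c_0\|l\|\bigr)+c_1z_k^2-C_2R^{-2},\label{eq:lower}\\
|z_{k+1}-z_k|&\le C_2\bigl(\|l\|+z_k^2+R^{-2}\bigr).\label{eq:upper}
\end{align}
The positive constants $c_1,C_1,C_2$ and the bound on $\epsilon$ depend only on the strings, $\rho$ and $U$. Fix such an $\epsilon$, and take the barrier for $\eta=\epsilon/(2C_1)$.

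\smallskip
\emph{Step 3: $\mathcal O=\mathcal O'$ for large $M$.} Suppose instead that there are points of $\mathcal O'\setminus\mathcal O$ for a sequence $M\to\infty$.

We first show that $\|l\|=O(R^{-2})$. Otherwise $R^2\|l\|\to\infty$ along a subsequence. On the interval given by \eqref{eq:sign}, the inequalities \eqref{eq:lower} and \eqref{eq:upper} then show that $z_{k+1}-z_k$ lies between two positive constant multiples of $\|l\|+z_k^2$. So $\arctan(z_k/\sqrt{\|l\|})$ grows by at least a constant multiple of $\sqrt{\|l\|}$ at each step. There are $\asymp R$ steps and the total growth is less than $\pi$, a contradiction.

Consequently, on each $J_j$,
\begin{equation}\label{eq:mono}
z_{k+1}-z_k\ge c_1z_k^2-C_3R^{-2}.
\end{equation}
So every $z_k$ lies between the first and last values on $J_j$, up to an error $O(1/R)$. Those values are taken at the ends of barriers, where Lemma \ref{lem:barrier} applies because $\|l\|,\|n\|\to0$. Hence $\max_k|y_k|\le\eta+o(1)$. By \eqref{eq:dbound}, eventually $|d|<\epsilon$ on every string. Our points must therefore have $\bar n\in\partial U$.

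Let $\Lambda$ be a large constant. If $z_k\ge\Lambda/R$, then by \eqref{eq:mono} and \eqref{eq:upper} the positive number $1/z_k$ decreases by at least a fixed amount at each later step. So only $O(R/\Lambda)$ strings of $J_j$ follow. In the same way, if $z_k\le-\Lambda/R$, only $O(R/\Lambda)$ strings of $J_j$ precede. Thus $\bar y_k$ stays bounded on each compact subinterval of $J_j$. By \eqref{eq:euler} and the Arzel\`a--Ascoli theorem, a subsequence converges to a solution of \eqref{eq:riccati} on all four arcs, with parameter $\lim\bar n\in\partial U$. This contradicts (R2).

\smallskip
\emph{Step 4: the embedding.} Let $\bar n\in K$ and let $\bar l\in[-c,c]$ be constant. Start with $y_0=0$, and solve the equations on one bead after another by Lemma \ref{lem:transfer}, now including the barriers. Each barrier changes $\bar y$ by $O(1/R)$. By (R3), \eqref{eq:euler} and Gronwall's inequality, for large $M$ this can be continued around the whole necklace, and $\bar y_k$ converges to the solution of \eqref{eq:riccati}, uniformly in $k$, $\bar n$ and $\bar l$.

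The final value of $y$ is therefore negative for $\bar l=-c$ and positive for $\bar l=c$. By Lemma \ref{lem:transfer}, it is continuous in $(\bar l,\bar n)$ and strictly increasing in $\bar l$. So it vanishes for exactly one $\bar l$, which depends continuously on $\bar n$. For this value the solutions close up to a point $\iota(\bar n)\in X$. It has $|d|=O(1/R)$, so it lies in $\mathcal O$. We have obtained a continuous map $\iota:K\to\mathcal O$ with $\bar n\circ\iota=\mathrm{id}_K$. By uniqueness, $\iota(0)$ is the hyperbolic point.

\smallskip
Finally, define $X\to K$ to be $r\circ\bar n$ on $\mathcal O$, and $0$ on $X\setminus\mathcal O$. By Step 3 the set $\mathcal O$ is open and closed, so this map is continuous. It is a left inverse of $\iota$. Hence $\iota$ is an embedding and $\iota(K)$ is a retract of $\DP$. \qed

\begin{thebibliography}{99}

\bibitem{Benoist} Y. Benoist, \emph{Five lectures on lattices in semisimple Lie groups}, in: G\'eom\'etries \`a courbure n\'egative ou nulle, groupes discrets et rigidit\'es, S\'emin. Congr. \textbf{18}, Soc. Math. France, 2009, 117--176.

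\bibitem{Brooks} R. Brooks, \emph{On the deformation theory of classical Schottky groups}, Duke Math. J. \textbf{52} (1985), 1009--1024.

\bibitem{Choi} S. Choi, \emph{The deformation spaces of projective structures on 3-dimensional Coxeter orbifolds}, Geom. Dedicata \textbf{119} (2006), 69--90.

\bibitem{CHL} S. Choi, C.D. Hodgson and G.-S. Lee, \emph{Projective deformations of hyperbolic Coxeter 3-orbifolds}, Geom. Dedicata \textbf{159} (2012), 125--167. Section numbers refer to arXiv:1003.4352.

\bibitem{CL} S. Choi and G.-S. Lee, \emph{Projective deformations of weakly orderable hyperbolic Coxeter orbifolds}, Geom. Topol. \textbf{19} (2015), 1777--1828.

\bibitem{CP} S. Choi and S. Park, \emph{The smoothness of the real projective deformation spaces of orderable Coxeter 3-polytopes}, arXiv:2502.03770.

\bibitem{Debrunner} H.E. Debrunner, \emph{Helly type theorems derived from basic singular homology}, Amer. Math. Monthly \textbf{77} (1970), 375--380.

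\bibitem{Gluck} H. Gluck, \emph{Almost all simply connected closed surfaces are rigid}, in: Geometric topology, Lecture Notes in Math. \textbf{438}, Springer, 1975, 225--239.

\bibitem{Marquis} L. Marquis, \emph{Espace des modules de certains poly\`edres projectifs miroirs}, Geom. Dedicata \textbf{147} (2010), 47--86.

\bibitem{Seo} Y. Seo, \emph{Projective deformation spaces of Coxeter cubes}, arXiv:2612.00069.

\bibitem{Vinberg} \`E.B. Vinberg, \emph{Discrete linear groups that are generated by reflections}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971), 1072--1112.

\end{thebibliography}

\end{document}
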